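\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\FU}{\operatorname{FU}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\set}[2]{\{\,#1:#2\,\}}

\title{Hindman ultrafilters without Ramsey ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A selective, or Ramsey, ultrafilter contains a witness for every instance of Ramsey's Theorem. Union ultrafilters, equivalently strongly summable ultrafilters, play this role for Hindman's Finite Sums Theorem. We prove that the existence of ultrafilters of the second kind does not imply the existence of ultrafilters of the first kind. The methods include selection games, minimal idempotents in a compact semigroup associated to a forcing notion, and countable support iteration.

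The main results are that each of the following assertions is consistent with ZFC:
\begin{enumerate}
\item There is a union ultrafilter, and there are no selective ultrafilters.
\item There is a Milliken--Taylor (stable ordered-union) ultrafilter, and there are exactly two selective ultrafilters, up to isomorphism.
\end{enumerate}
In the first model there are no ordered-union ultrafilters, and there is a countable nondiscrete extremally disconnected group. The second model shows that a lower bound of Blass is optimal.
\end{abstract}

\maketitle

\section{Background}

We describe the problem, and list the known results that are used in the proofs. Throughout, $\N=\{0,1,2,\dots\}$, and ultrafilters on $\N$ are free.

\subsection{Ultrafilters and the theorems of Ramsey and Hindman}
Let $\Fin$ be the set of nonempty finite subsets of $\N$. For $x,y\in\Fin$, write $x<y$ if $\max x<\min y$. For a family $t\sub\Fin$ of pairwise disjoint sets, $\FU(t)$ is the set of nonempty finite unions of members of $t$. The \emph{tails} of a set $A\sub\Fin$ are the sets $A^{>m}:=\set{x\in A}{\min x>m}$.

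\begin{thm}[Hindman \cite{H74}]
Every finite coloring of $\Fin$ is constant on a set $\FU(\{x_0,x_1,\dots\})$ with $x_0<x_1<\cdots$.
\end{thm}

Qualitative Ramsey theory asks for monochromatic sets that are large in a prescribed sense. Tsaban~\cite{Ts} obtained such forms of the theorems of Hindman and Milliken--Taylor, where largeness means covering a Menger space. The most demanding notion of largeness is membership in a single ultrafilter.

\begin{defn}
An ultrafilter $U$ on $\N$ is \emph{selective} if each finite coloring of $[\N]^2$ is constant on $[X]^2$ for some $X\in U$. An ultrafilter $W$ on $\Fin$ is:
\begin{enumerate}
\item a \emph{union ultrafilter} if it has a base of sets $\FU(t)$, for infinite disjoint families $t$;
\item an \emph{ordered-union ultrafilter} if these families may be taken linearly ordered by $<$;
\item \emph{stable} if, for all $A_0,A_1,\dots\in W$, there is $A\in W$ such that each set $A_n$ contains a tail of $A$.
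\end{enumerate}
The \emph{ends} of a union ultrafilter $W$ are its images $\min(W)$ and $\max(W)$.
\end{defn}

The map $x\mapsto\sum_{n\in x}2^n$ takes union ultrafilters to \emph{strongly summable} ones, that is, ultrafilters on $\N$ with a base of sets of finite sums. These go back to Hindman's work~\cite{H72} that preceded his theorem. Stable ordered-union ultrafilters are precisely the ones witnessing the Milliken--Taylor Theorem~\cite[Theorem~4.2]{Bl}.

\begin{thm}[Blass--Hindman \cite{BH}, Blass \cite{Bl}]\label{thm:ends}
The ends of a union ultrafilter are P-points. The ends of an ordered-union ultrafilter are selective. The two ends of a stable ordered-union ultrafilter are not isomorphic.
\end{thm}

Under the Continuum Hypothesis (CH), there are union ultrafilters that are not ordered \cite{BH,Kr}. This does not separate the \emph{existence} of union ultrafilters from that of ordered-union, or of selective, ultrafilters. The hypotheses and models known to provide union ultrafilters \cite{Ei,FB,FH} provide stable ordered-union ones, and thus selective ones. In the opposite direction, Raghavan and Stepr\=ans~\cite{RS} answered a question of Blass by constructing a model with many selective ultrafilters and no stable ordered-union ultrafilter.

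We prove that ``P-point'' cannot be improved to ``selective'' in the first assertion of Theorem~\ref{thm:ends}, even as an existence statement: There may be a union ultrafilter and no selective ultrafilter at all (Theorem~\ref{thm:main}). The same method shows that the two selective ultrafilters in the last assertion may be the only ones (Theorem~\ref{thm:two}).

The proof of the abstract partition theorem in~\cite{Ts} has two steps: Find an idempotent ultrafilter consisting of large sets, and use it to define a strategy for Alice in a game where she has no winning strategy. We follow this scheme, for a notion of largeness defined by forcing. Our forcing notion, and the way it destroys a selective ultrafilter, are variations on those of Shelah~\cite[Chapter~VI]{Sh}. The main difficulty is to destroy \emph{every} selective ultrafilter while preserving a union ultrafilter $W$. We cannot assume that the given selective ultrafilter concentrates on the gaps between the blocks of $W$. Minimal idempotents allow us to treat the ones that concentrate inside the blocks.

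\subsection{The semigroup $\gamma\Fin$}\label{ss:alg}
The facts in this subsection are proved in~\cite{HS}. Let $\gamma\Fin$ be the space of ultrafilters on $\Fin$ that contain all tails of $\Fin$. Every union ultrafilter belongs to it. Let $B-x:=\set{y>x}{x\cup y\in B}$, and define
$$B\in s+z\quad\text{if and only if}\quad\set{x}{B-x\in z}\in s.$$
Then $\gamma\Fin$ is a compact right topological semigroup, and every nonempty closed subsemigroup $K$ contains an idempotent. If $e$ is an idempotent, then each member of $e$ has a subset $B\in e$ that is \emph{$e$-closed}, meaning that $B-x\in e$ for all $x\in B$. In this case, for each finite set $a\sub B$,
$$B[a]:=B\cap\bigcap_{x\in a}(B-x)\in e.$$
This is the inductive step in the Galvin--Glazer proof of Hindman's Theorem.

Every left or right ideal of $K$ contains a minimal one, and the intersection of a minimal left ideal and a minimal right ideal contains an idempotent. Such idempotents $e$ are called \emph{minimal}. For them, the ideals $K+e$ and $e+K$ are minimal.

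\subsection{Selective ultrafilters and forcing}\label{ss:forcing}
Let $U$ be a selective ultrafilter. We use the following facts~\cite{BJ}. The ultrafilter $U$ is a P-point. It contains a selector for each partition of $\N$ into finite sets. For each function $g$, it contains a set $X$ with $g(n)<n'$ for all $n<n'$ in $X$. Its finite-to-one images are isomorphic to it. Alice has no winning strategy in the game $\mathsf{G}_1(U,U)$, where she plays sets $X_i\in U$, Bob picks $n_i\in X_i$, and Bob wins if $\{n_0,n_1,\dots\}\in U$.

Ultrafilters $U$ and $U'$ on $\N$ are \emph{nearly coherent} if $\pi(U)=\pi(U')$ for some nondecreasing finite-to-one function $\pi\colon\N\to\N$.

An extension of a model $V$ is \emph{bounding} if each of its functions $f\colon\N\to\N$ is dominated by one in $V$. It has the \emph{Sacks property} if, for each such $f$, there is in $V$ a function $S$ with $f(j)\in S(j)$ and $|S(j)|\le j+1$ for all $j$. Here, $j+1$ may be replaced by any fixed positive function in $V$ that tends to infinity. We use the following standard results on countable support iterations $\langle\PP_\alpha:\alpha\le\delta\rangle$ of proper forcing notions \cite{Ab,BJ,Sh}. Generic filters are denoted by $\Gamma$.
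\begin{enumerate}
\item[(F1)] The iteration is proper. If all iterands are bounding, or all have the Sacks property, then the same is true of the iteration. No new reals appear at stages of uncountable cofinality.
\item[(F2)] Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing the iteration, and $\alpha<\beta$ be in $M$. Assume that $q\in\PP_\alpha$ is $M$-generic, and forces that $\dot p\in M\cap\PP_\beta$ and $\dot p\res\alpha\in\dot\Gamma_\alpha$. Then there is an $M$-generic condition $q'\in\PP_\beta$, with $q'\res\alpha=q$, that forces $\dot p\in\dot\Gamma_\beta$.
\item[(F3)] Assume CH, $\delta=\omega_2$, and that each iterand has cardinality at most that of the continuum. Then $\PP_{\omega_2}$ has the $\aleph_2$-chain condition, and CH holds at all earlier stages. Let $U$ be a selective ultrafilter in the final model. For all ordinals $\alpha$ of cofinality $\omega_1$ in some closed unbounded subset of $\omega_2$, the set $U\cap V[\Gamma_\alpha]$ belongs to $V[\Gamma_\alpha]$ and is a selective ultrafilter there.
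\end{enumerate}
We say that a condition \emph{allows} a statement if some extension of that condition forces it.

\section{Cubes and selection games}

The generators of an unordered union ultrafilter may be interlaced, as in the examples of Blass--Hindman~\cite{BH} and Krautzberger~\cite{Kr}. Thus, we select finitely many generators at a time.

\begin{defn}
A \emph{cube} is a nonempty finite family $G\sub\Fin$ of pairwise disjoint sets. It is a cube \emph{in} a set $A\sub\Fin$ if $\FU(G)\sub A$. The notations $\min G$, $\max G$ and $G<H$ refer to the sets $\bigcup G$ and $\bigcup H$. For cubes $G=\{x_1,\dots,x_d\}<H=\{y_1,\dots,y_d\}$ of the same size, listed by increasing minima, let
$$G+H:=\{x_1\cup y_1,\dots,x_d\cup y_d\}.$$
\end{defn}

This partial operation is associative. Every element of $\FU(G+H)$ is of the form $x\cup y$, for $x\in\FU(G)$ and $y\in\FU(H)$.

\begin{defn}
Let $A\sub\Fin$ and $f\colon\N\to\N$. An \emph{$(A,f)$-chain} is a finite or infinite sequence $H_0<H_1<\cdots$ of cubes in $A$, all of the same size, with $\min H_{j+1}>f(\max H_j)$. For a well-founded tree $T$ of finite sequences of cubes, let $\cC(A,f,T)$ be the set of sums of the nonempty finite $(A,f)$-chains that are not in $T$.

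For a union ultrafilter $W$, let $\F=\F(W)$ be the family of all sets of cubes that contain a set $\cC(A,f,T)$ with $A\in W$.
\end{defn}

\begin{lem}\label{lem:F}
Let $W$ be a stable union ultrafilter.
\begin{enumerate}
\item The family $\F$ is a proper filter. For each $A\in W$, the set of cubes in $A$ belongs to $\F$.
\item If $\cC\in\F$, and $\cD_G\in\F$ for each $G\in\cC$, then the set of all defined sums $G+H$, for $G\in\cC$ and $H\in\cD_G$, belongs to $\F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $A\in W$ there is an infinite $(A,f)$-chain of one-element cubes, and thus $\cC(A,f,T)\ne\emptyset$. The intersection of $\cC(A,f,T)$ and $\cC(A',f',T')$ contains $\cC(A\cap A',\max(f,f'),T\cup T')$. If $A=\FU(t)$, then sums of cubes in $A$ are cubes in $A$.

(2) Assume that $\cC\supseteq\cC(A_*,f_*,T_*)$ and $\cD_G\supseteq\cC(A_G,f_G,T_G)$. By stability, there is a subset $A\in W$ of $A_*$ with a tail in each set $A_G$. Take $f\ge f_*$ such that $A^{>f(n)}\sub A_G$ and $f(n)\ge f_G(n)$ whenever $\max G\le n$.

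Let $T$ consist of the finite $(A,f)$-chains with no initial segment $c^\frown d$ such that $c$ and $d$ are nonempty, $c\notin T_*$, and $d\notin T_G$, where $G$ is the sum of $c$. This tree is well founded. A finite $(A,f)$-chain outside $T$ is itself of the form $c^\frown d$ just described, since extensions of $d$ remain outside $T_G$. Then $G\in\cC$. By the choice of $f$, the sequence $d$ is an $(A_G,f_G)$-chain, and thus its sum is in $\cD_G$.
\end{proof}

For cubes $G_0<G_1<\cdots$, we always write $m_0:=0$ and $m_{i+1}:=\max G_i$.

\begin{defn}
A stable union ultrafilter $W$ is \emph{ample} if, for all $\cC_0,\cC_1,\dots\in\F$, there are cubes $G_0<G_1<\cdots$ such that $G_i\in\cC_{m_i}$ for all $i$, and $\FU(\bigcup_iG_i)\in W$.
\end{defn}

In the \emph{cube game}, Alice plays a set $\cC_i\in\F$ in the $i$-th inning, and Bob picks a cube $G_i\in\cC_i$ above his earlier ones. Bob wins if $\FU(\bigcup_iG_i)\in W$. If $W$ is ample, then Alice has no winning strategy: Apply the definition to the sequence whose $m$-th set is the intersection of her responses to the finitely many partial plays that use only numbers up to $m$.

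In the \emph{mixed game} for $W$ and $U$, Alice also plays a set $X_i\in U$, and Bob also picks a number $n_i\in X_i$.

\begin{prop}\label{prp:game}
Let $W$ be ample, and $U$ be a selective ultrafilter that is not nearly coherent with an end of $W$. For each strategy of Alice in the mixed game, there are a play according to this strategy and a set $Z\sub\N$ such that:
\begin{enumerate}
\item $\set{n_i}{i\in Z}\in U$.
\item The set of all unions $y_1\cup\dots\cup y_k$, where $y_j\in\FU(G_{i_j})$, $i_1<\dots<i_k$, and $i_1,i_k\notin Z$, belongs to $W$.
\end{enumerate}
\end{prop}
\begin{proof}
Call a finite partial play \emph{$m$-bounded} if, in each of its innings $j$, we have $\max G_j\le m$, and $n_j\le m$ or $n_j=\min X_j$. There are finitely many $m$-bounded partial plays according to the strategy. Let $\cC^m\in\F$ and $X^m\in U$ be the intersections of Alice's responses to them.

Since $U$ is a P-point, there are $X\in U$ and a strictly increasing function $h$ such that all elements of $X$ above $h(m)$ are in $X^m$, for each $m$. Shrink $X$ so that $h(n)<n'$ for all $n<n'$ in $X$. Since $W$ is ample, there are cubes $G_0<G_1<\cdots$ with
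$$G_i\in\cC^{h(m_i)},\qquad \min G_i>h(m_i),\qquad \FU\Bigl(\bigcup_iG_i\Bigr)\in W.$$
The interval $I_i:=(h(m_i),h(m_{i+1})]$ contains the set $\bigcup G_i$. Shrink $X$ further, so that it lies above $h(0)$ and has at most one point in each of these intervals.

In the $i$-th inning, Bob plays $G_i$, together with the point of $X\cap I_i$ if there is one, and with $\min X_i$ otherwise. These moves are legal. Indeed, the preceding partial play is $h(m_i)$-bounded, and thus $G_i\in\cC_i$. Assume that $n_i\in X\cap I_i$, and let $m$ be the maximum of $m_i$ and the points of $X$ below $n_i$. The preceding partial play is $m$-bounded, and $n_i>h(m)$. Thus, $n_i\in X^m\sub X_i$.

Let $\pi$ take the value $i$ on $I_i$, and $0$ below $I_0$. The ultrafilter $\pi(U)$ differs from $\pi(\min(W))$ and from $\pi(\max(W))$. Any subset $Z$ of $\pi[X]$ that belongs to the first ultrafilter, and not to the other two, is as required.
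\end{proof}

\section{A union ultrafilter with thick ends}

We construct an ample ultrafilter whose ends have no selective finite-to-one images. P-points with no selective image were obtained under CH by Mathias~\cite{Ma}. Combining this feature with Hindman's Theorem requires a finite partition lemma.

Identify a number $B$ with $\{0,\dots,B-1\}$, and order $B^n$ lexicographically. A family $(F_\sigma:\sigma\in b^n)$ of disjoint nonempty subsets of $B^n$ is \emph{regular} if the following holds whenever $\sigma<\tau$ first differ in coordinate $l$: The sequences $\min F_\sigma<\min F_\tau$ first differ in coordinate $l$, and so do the sequences $\max F_\sigma<\max F_\tau$.

\begin{lem}\label{lem:finite}
For all $n\ge0$ and $b,k\ge1$, there is $B$ such that every $k$-coloring of the subsets of $B^n$ is constant on the nonempty unions of some regular family $(F_\sigma:\sigma\in b^n)$.
\end{lem}
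\begin{proof}
The case $n=0$ is trivial. Assume the assertion for $n$. By Hindman's Theorem and compactness, there is $L$ such that every $k$-coloring of the subsets of $L$ is constant on $\FU(\{E_0,\dots,E_{b-1}\})$ for some $E_0<\dots<E_{b-1}$. Choose $B_0,\dots,B_{L-1}$ successively, so that $B_i$ suits $n$, $b$ and $k^{N_i}$ colors, where $N_i:=2^L\prod_{j<i}2^{B_j^n}$. Let $B$ be the maximum of $L,B_0,\dots,B_{L-1}$.

Let a $k$-coloring of the subsets of $B^{n+1}$ be given. Identify a sequence $(Y_0,\dots,Y_{L-1})$, where $Y_i\sub B_i^n$, with the set $\set{i^\frown\tau}{i<L,\ \tau\in Y_i}$. For $i=L-1,\dots,0$, we choose a regular family $(F^i_\sigma:\sigma\in b^n)$ in $B_i^n$ such that:
\begin{quote}
If $Y_j$ is a possibly empty union of sets $F^j_\sigma$ for each $j\ge i$, then the color depends only on $Y_0,\dots,Y_{i-1}$ and on the set $\set{j\ge i}{Y_j\ne\emptyset}$.
\end{quote}
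Given this for $i+1$, each nonempty set $Y_i$ determines a function from the at most $N_i$ possibilities for $(Y_0,\dots,Y_{i-1},\set{j>i}{Y_j\ne\emptyset})$ to the set of colors. Regard this function as the color of $Y_i$, and use the choice of $B_i$.

At the end, the color depends only on $\set{j}{Y_j\ne\emptyset}$. Take sets $E_0<\dots<E_{b-1}$ for this coloring of the subsets of $L$. The sets
$$F_{j^\frown\sigma}:=\set{i^\frown\tau}{i\in E_j,\ \tau\in F^i_\sigma}$$
form a regular family with monochromatic unions.
\end{proof}

\begin{defn}
A \emph{tower} consists of cubes $G^\beta_0<G^\beta_1<\cdots$, for $\beta<\omega_1$, such that the sets $S_\beta:=\FU(\bigcup_iG^\beta_i)$ have the following properties:
\begin{enumerate}
\item[(T1)] For $\gamma<\beta$, the set $S_\gamma$ contains a tail of $S_\beta$.
\item[(T2)] For each set $A\sub\Fin$, function $f$, and sequence $T_0,T_1,\dots$ of well-founded trees, there are uncountably many $\beta$ such that, for $A'=A$ or for $A'=\Fin\sm A$,
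$$S_\beta\sub A',\qquad G^\beta_i\in\cC(A',f,T_{m_i}),\qquad \min G^\beta_i>f(m_i)\quad\text{for all }i.$$
\end{enumerate}
Two numbers are \emph{$\gamma$-neighbors} if they belong to $\bigcup G^\gamma_i$ and $\bigcup G^\gamma_j$, respectively, for distinct indices $i,j$ in a common interval $[k^2,(k+1)^2)$. The tower is \emph{thick} if, for all $\gamma,\beta<\omega_1$, each tail of $S_\beta$ has two elements whose minima are $\gamma$-neighbors and whose maxima are $\gamma$-neighbors. It is \emph{thin} if every cube $G^\beta_i$ has one element.
\end{defn}

The tails of the sets $S_\beta$ generate a union ultrafilter, \emph{the ultrafilter of the tower}. If the tower is thin, this is an ordered-union ultrafilter.

\begin{thm}[CH]\label{thm:tower}
There are a thick tower and a thin tower.
\end{thm}
\begin{proof}
Enumerate the triples $(A,f,(T_m)_m)$ in order type $\omega_1$, with each one repeated uncountably often. We treat the $\beta$-th triple at stage $\beta$.

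Let $J=\{\gamma_0>\dots>\gamma_{n-1}\}$ be a set of completed stages, and $b\ge1$. A \emph{$(J,b)$-cube} is a cube $\set{x_\sigma}{\sigma\in b^n}$ in $\bigcap_{\gamma\in J}S_\gamma$ such that, whenever $\sigma<\tau$ first differ in coordinate $l$, the numbers $\min x_\sigma<\min x_\tau$ are $\gamma_l$-neighbors, and so are the numbers $\max x_\sigma<\max x_\tau$. For $J=\emptyset$, this is any one-element cube. We note three facts.
\begin{enumerate}
\item[(a)] A $(J,b)$-cube contains a $(J',b')$-cube whenever $J'\sub J$ and $b'\le b$.
\item[(b)] If $G<H$ are $(J,b)$-cubes, then so is $G+H$.
\item[(c)] Given $J$, $b$ and $k$, there is $B$ such that, for each $(J,B)$-cube $G$ and each $k$-coloring of $\FU(G)$, there is a $(J,b)$-cube in one of the color classes.
\end{enumerate}
For (a), fix the unused coordinates. For (b), the minima come from $G$ and the maxima from $H$. For (c), take the sets $\bigcup_{\tau\in F_\sigma}x_\tau$, for a regular family provided by Lemma~\ref{lem:finite}.

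At stage $\beta$, fix finite sets $J_0\sub J_1\sub\cdots$ with union $\beta$. We will make $G^\beta_i$ a $(J_i,i+1)$-cube. This implies (T1). Assume that this was done at all earlier stages. Then:
\begin{enumerate}
\item[(d)] For each finite set $J\sub\beta$ and each $b$, there are $(J,b)$-cubes with arbitrarily large minimum.
\end{enumerate}
Indeed, let $\gamma=\max J$. For large $k$, take $b$ of the cubes $G^\gamma_i$ with $k^2\le i<(k+1)^2$, and choose a $(J\sm\{\gamma\},b)$-cube contained in each. The union of these families is a $(J,b)$-cube.

Let $E$ be the closed set of all $e\in\gamma\Fin$ such that there is a $(J,b)$-cube in each member of $e$, for all finite $J\sub\beta$ and all $b$. If $E$ were empty then, by compactness and (a), there would be $J$ and $b$ such that a tail of $\Fin$ is covered by finitely many sets with no $(J,b)$-cube in any of them. This contradicts (c) and (d).

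The set $E$ is a semigroup. Indeed, let $e,e'\in E$ and $B\in e+e'$. Take a $(J,b)$-cube $G$ in $\set{x}{B-x\in e'}$, and a $(J,b)$-cube $H$ in $\bigcap_{x\in\FU(G)}(B-x)$. Then $G+H$ is a $(J,b)$-cube in $B$.

Fix an idempotent $e\in E$. Let $A'$ be the one of $A$ and $\Fin\sm A$ that belongs to $e$, and $B\sub A'$ be an $e$-closed member of $e$. We choose cubes $H_0<H_1<\cdots$, with $H_j$ in the set $B[\FU(H_0\cup\dots\cup H_{j-1})]\in e$. Thus, $\FU(\bigcup_jH_j)\sub B$. At each step, we may prescribe the type of the cube and a lower bound for its minimum.

The choices are made in consecutive finite batches. The $i$-th batch is an $(A',f)$-chain of $(J_i,i+1)$-cubes that starts above $f(m_i)$, and continues until it is nonempty and not in the well-founded tree $T_{m_i}$. Let $G^\beta_i$ be its sum. By (b), this is a $(J_i,i+1)$-cube, and the requirements of (T2) hold.

The resulting tower is thick, by (d) for $J=\{\gamma,\beta\}$ and $b=2$. For a thin tower, carry out the same construction with $b=1$ throughout, making $G^\beta_i$ a $(J_i,1)$-cube.
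\end{proof}

An extension \emph{preserves} an ultrafilter $W$ if $W$ generates an ultrafilter there. We denote the generated ultrafilter by $W$, too.

\begin{lem}\label{lem:persist}
Let $W$ be the ultrafilter of a tower in $V$. The following assertions hold in $V$, and in every proper bounding extension of $V$ that preserves $W$.
\begin{enumerate}
\item The ultrafilter $W$ is ample, and the filter $\F$ is generated by the corresponding filter of $V$.
\item If the tower is thick, then no selective ultrafilter is nearly coherent with an end of $W$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\omega_1$ is preserved, (T1) implies that for any countably many sets in $W$, there is a set $S_\alpha$ with a tail in each of them. Thus, $W$ is stable.

Every well-founded tree $T$, on a countable set from $V$, is contained in a well-founded tree from $V$. Indeed, the rank function of $T$ takes values in a countable ordinal. By bounding, there is in $V$ a function $R$, whose values are finite sets of ordinals, such that the rank of each node $c\in T$ is in $R(c)$. Let $T'\in V$ be the tree of all finite sequences $c$ for which there are ordinals $\xi_0>\dots>\xi_{|c|}$ with $\xi_j\in R(c\res j)$. Then $T\sub T'$, and $T'$ is well founded by K\"onig's Lemma. The assertion on $\F$ follows. By joining trees below a common root, the same argument applies to sequences of trees.

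Let sets $\cC_m\supseteq\cC(A_m,f_m,T_m)$ in $\F$ be given. Take a set $A=S_\alpha$ with a tail in each $A_m$. Take $f\in V$ such that $f(m)\ge m$, $A^{>f(m)}\sub A_m$, and $f(n)\ge f_m(n)$, for all $m\le n$. Take in $V$ a sequence of well-founded trees $T'_m\supseteq T_m$, and apply (T2) to $(A,f,(T'_m)_m)$. Necessarily, $A'=A$. The chain whose sum is $G^\beta_i$ lies above $f(m_i)$, and is therefore an $(A_{m_i},f_{m_i})$-chain. It is not in $T_{m_i}$. Thus, $G^\beta_i\in\cC_{m_i}$.

(2) Otherwise, $\pi(\min(W))$, say, is selective for some nondecreasing finite-to-one function $\pi$. Take $f\in V$ such that $\pi(n')>\pi(n)$ whenever $n'>f(n)$. By (T2), there is $\gamma$ with $\min G^\gamma_{i+1}>f(\max G^\gamma_i)$ for all $i$. Every number has finitely many $\gamma$-neighbors. Thus, there is a function $g$ such that
$$\pi(n)<\pi(n')\le g(\pi(n))$$
for all $\gamma$-neighbors $n<n'$. Take $Y\in\pi(\min(W))$ with $g(k)<l$ for all $k<l$ in $Y$. No two elements of the set $\set{x}{\pi(\min x)\in Y}\in W$ have $\gamma$-neighboring minima, contrary to thickness. The proof for $\max(W)$ is the same.
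\end{proof}

\section{Idempotents in generic extensions}

Let $\PP$ be a forcing notion. The symbols $\dot B$ and $\dot C$ denote names for subsets of $\Fin$, considered up to forced equality.

\begin{defn}
A property $\Theta(p,\dot B)$ is a \emph{largeness notion} if:
\begin{enumerate}
\item Whenever $q\le p$ and $\Theta(q,\dot B)$ holds, so does $\Theta(p,\dot B)$.
\item If $p$ forces that $\dot B_1\cup\dots\cup\dot B_k=\Fin$, then $\Theta(p,\dot B_j)$ holds for some $j$.
\end{enumerate}
In the extension $V[\Gamma]$, let $K_\Theta$ be the set of ultrafilters $e$ on $\Fin$ such that $\Theta(p,\dot B)$ holds in $V$ whenever $p\in\Gamma$ and $\dot B_\Gamma\in e$.
\end{defn}

Thus, if $p$ forces that $\dot B$ belongs to a member of $K_\Theta$, then $\Theta(p,\dot B)$ holds.

\begin{lem}\label{lem:large}
For each largeness notion $\Theta$, the set $K_\Theta$ is closed and nonempty.
\end{lem}
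\begin{proof}
Call a set \emph{small} if it equals $\dot B_\Gamma$, where $\Theta(p,\dot B)$ fails for some $p\in\Gamma$. The set $K_\Theta$ consists of the ultrafilters with no small member, and is therefore closed. If it is empty, then finitely many small sets cover $\Fin$. A condition in $\Gamma$ that forces this, and extends the finitely many witnessing conditions, contradicts (1) and (2).
\end{proof}

For an ample ultrafilter $W$, let $\Phi(p,\dot B)$ be the assertion
$$\set{G}{p\text{ allows }\FU(G)\sub\dot B}\in\F.$$

\begin{prop}\label{prp:K}
Let $W$ be ample.
\begin{enumerate}
\item The property $\Phi$ is a largeness notion. The set $K:=K_\Phi$ is a nonempty closed subsemigroup of $\gamma\Fin$, and its members extend $W$.
\item If $p$ forces that $\dot B$ belongs to an idempotent $\dot e\in K$, then there is $A\in W$ such that $p$ allows $a\sub\dot B$ for each finite set $a\sub A$.
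\end{enumerate}
\end{prop}
\begin{proof}
(1) Assume that $p$ forces $\dot B_1\cup\dots\cup\dot B_k=\Fin$. Take a descending sequence of conditions below $p$ such that each $x\in\Fin$ is forced, by one of them, into some set $\dot B_{j(x)}$. The function $j(x)$ has a constant value $j$ on a set $A\in W$. Then $p$ allows $\FU(G)\sub\dot B_j$ for all cubes $G$ in $A$, and $\Phi(p,\dot B_j)$ holds. For $A\in W$, the assertion $\Phi(p,\Fin\sm A)$ fails by Lemma~\ref{lem:F}(1). Thus, the members of $K$ extend $W$.

Assume that $p$ forces $\dot s,\dot z\in K$ and $\dot B\in\dot s+\dot z$. It remains to prove $\Phi(p,\dot B)$. Since $\dot s\in K$, there is $\cC\in\F$ such that, for each $G\in\cC$, some $q_G\le p$ forces that $\dot B-x\in\dot z$ for all $x\in\FU(G)$. Since $\dot z\in K$,
$$\cD_G:=\Bigl\{\,H: q_G\text{ allows }\FU(H)\sub\bigcap_{x\in\FU(G)}(\dot B-x)\,\Bigr\}\in\F.$$
For $G\in\cC$ and $H\in\cD_G$, the condition $p$ allows $\FU(G+H)\sub\dot B$. Apply Lemma~\ref{lem:F}(2).

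(2) We may assume that $\dot B$ is forced to be $\dot e$-closed. Define a strategy for Alice in the cube game. Before the $i$-th inning, she has a condition $p_i$ forcing that $a_i:=\FU(\bigcup_{j<i}G_j)\sub\dot B$, with $p_0=p$. She plays the set of cubes $G$ such that $p_i$ allows $\FU(G)\sub\dot B[a_i]$. After Bob's move, she takes $p_{i+1}\le p_i$ that forces this for $G_i$. Some play is won by Bob. Let $A=\FU(\bigcup_iG_i)$, for this play.
\end{proof}

The following result is an analogue of the Blass--Shelah preservation theorem for P-points~\cite{BS}.

\begin{thm}\label{thm:limit}
Let $W$ be the ultrafilter of a tower, and $\langle\PP_\alpha:\alpha\le\delta\rangle$ be a countable support iteration of proper bounding forcing notions, with $\delta$ a limit ordinal. If $\PP_\alpha$ preserves $W$ for all $\alpha<\delta$, then so does $\PP_\delta$.
\end{thm}
\begin{proof}
By (F1), we may assume that there is a sequence $0=\alpha_0<\alpha_1<\cdots$ cofinal in $\delta$. Write $\Gamma_n$ for $\Gamma_{\alpha_n}$, and consider the quotient $Q_n:=\set{p\in\PP_\delta}{p\res\alpha_n\in\Gamma_n}$ over $V[\Gamma_n]$. As usual, we use $\PP_\delta$-names as $Q_n$-names. By Lemma~\ref{lem:persist}, Proposition~\ref{prp:K} applies to $Q_n$. It provides a closed semigroup $K_n$ in $V[\Gamma_\delta]$.

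We have $K_{n+1}\sub K_n$. Indeed, if $p$ allows $\FU(G)\sub\dot B$ in $Q_{n+1}$, then it does so in $Q_n$. Since $\F$ is generated by sets from $V$, the assertion $\Phi(p,\dot B)$ for $Q_{n+1}$ implies the one for $Q_n$. Let $\dot e$ be a name for an idempotent in $\bigcap_nK_n$.

In $V[\Gamma_n]$, say that a pair $(r,A)$ is \emph{$n$-good} for $\dot C$ if $r\in Q_n$, $A\in W\cap V$, and $r$ allows $a\sub\dot C$ in $Q_n$ for each finite $a\sub A$. By Proposition~\ref{prp:K}(2), if $r\in Q_n$ forces $\dot C\in\dot e$, then there is such a set $A$.

Let $p$ force that $\dot B$ is an $\dot e$-closed member of $\dot e$. It suffices to find $S\in W$ such that $p$ allows $S\sub\dot B$, for then $W$ generates $\dot e$. Let $(p,A_0)$ be $0$-good for $\dot B$, and $M$ be a countable elementary submodel containing the tower and all objects just mentioned. Apply (T2) to a function that eventually dominates all functions in $M$, obtaining cubes $G_i=G^\beta_i$ with $\beta\ge M\cap\omega_1$. Fix $i_0$ such that
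$$S:=\FU\Bigl(\bigcup_{i\ge i_0}G_i\Bigr)\sub A_0.$$

We construct $M$-generic conditions $q_n\in\PP_{\alpha_n}$, with $q_{n+1}\res\alpha_n=q_n$, and names for pairs $(p_n,A_n)$, starting with $(p,A_0)$, such that $q_n$ forces the following:
\begin{enumerate}
\item The pair $(p_n,A_n)$ belongs to $M$ and is $n$-good for $\dot B$, and $S\sub A_n$.
\item The condition $p_n$ extends $p_k$ for $k<n$, and forces $x\in\dot B$ for all $x\in S$ with $\max x<n$.
\end{enumerate}

Work in $V[\Gamma_n]$, with $q_n\in\Gamma_n$. For each $m$, let $a_m:=\set{x\in A_n}{\max x\le m}$, and take $r_m\le p_n$ in $Q_n$ that forces $a_m\sub\dot B$ in $\PP_\delta$. Then $r_m$ forces $\dot B[a_m]\in\dot e$. By strengthening $r_m\res\alpha_{n+1}$, we find a set $C_m\in W\cap V$ such that $r_m\res\alpha_{n+1}$ forces that $(r_m,C_m)$ is $(n+1)$-good for $\dot B[a_m]$. It then forces that $(r_m,A^m)$ is $(n+1)$-good for $\dot B$, where
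$$A^m:=a_m\cup C_m\cup\set{x\cup y}{x\in a_m,\ y\in C_m}.$$

Make these choices so that the whole sequence belongs to $M[\Gamma_n]$. Since $M[\Gamma_n]\cap V=M$, each pair $(r_m,A^m)$ is in $M$. By elementarity and bounding, there are in $M$ an ordinal $\alpha<\omega_1$ and a function $g$ such that $S_\alpha^{>g(m)}\sub C_m$ for all $m$. For all large $i$, we have $\FU(\bigcup_{j>i}G_j)\sub S_\alpha$ and $\min G_{i+1}>g(\max G_i)$. Fix such an index $i$, with $m:=\max G_i\ge n$.

Split an element of $S$ into its part up to $m$ and its part above $m$. The first part is empty or in $a_m$, and the second is empty or in $C_m$. Thus, $S\sub A^m$. Let $(p_{n+1},A_{n+1}):=(r_m,A^m)$. Back in $V$, use (F2) to obtain $q_{n+1}$ forcing that $p_{n+1}\res\alpha_{n+1}\in\dot\Gamma_{n+1}$. This completes the inductive step.

The condition $q:=\bigcup_nq_n$ forces that $p_n\res\alpha_k\in\dot\Gamma_k$ for all $k\ge n$. As in the proof of the preservation of properness~\cite{Ab}, it follows that $q$ forces $p_n\in\dot\Gamma_\delta$ for all $n$. Thus, $q$ forces that $p\in\dot\Gamma_\delta$ and $S\sub\dot B$.
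\end{proof}

\section{Destroying a selective ultrafilter}

\subsection{The forcing notion}
Fix a selective ultrafilter $U$. We add a sequence $\rho$, where $\rho(n)$ is a binary word of length $n$, such that no ultrafilter extending $U$ contains a set along which $\rho$ converges.

\begin{defn}
A condition in $\PP(U)$ is a nonempty tree $p\sub\bigcup_k\prod_{n<k}2^n$ such that, for each node $t\in p$ and each finite binary word $\sigma$,
$$\set{n}{\sigma\sub t'(n)\text{ for some node }t'\supseteq t\text{ of }p}\in U.$$
The order is inclusion, and $\dot\rho$ is the name of the generic branch.
\end{defn}

The nodes of $p$ comparable with a given node form a condition. Thus,
$$X(p,\sigma):=\set{n}{p\text{ allows }\sigma\sub\dot\rho(n)}\in U$$
for all $p$ and $\sigma$. We do not request that $p$ splits at the levels in this set. The value of $\rho(n)$ may be determined by much earlier values.

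A \emph{fusion} below $p$ consists of numbers $n_0,n_1,\dots$ and finite sets of conditions
$$\cP_0=\{p\},\qquad\cP_{i+1}=\set{q_\sigma}{q\in\cP_i,\ \sigma\in2^i},$$
where $q_\sigma\le q$ forces $\sigma\sub\dot\rho(n_i)$, and its stem is longer than $n_i$ and $i$. The requirement on the stem can always be met by a further extension, and we will do so without comment.

\begin{lem}\label{lem:fusion}
If $\{n_0,n_1,\dots\}\in U$ for a fusion below $p$, then there is a condition $p_\infty\le p$ forcing that $\dot\Gamma$ meets every set $\cP_i$.
\end{lem}
\begin{proof}
Let $p_\infty$ consist of the initial segments of the stems of the conditions in $\bigcup_i\cP_i$. Let $t\in p_\infty$, and $\sigma$ be a word. For each large $i$, the stem of some $q\in\cP_i$ extends $t$. If $\sigma\sub\tau\in2^i$, then the stem $t'$ of $q_\tau$ satisfies $\sigma\sub t'(n_i)$. Thus, $p_\infty$ is a condition. The stems of the conditions $q\in\cP_i$ form a finite maximal antichain in the tree $p_\infty$, and the nodes of $p_\infty$ comparable with the stem of $q$ belong to $q$.
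\end{proof}

\begin{prop}\label{prp:kill}
The forcing notion $\PP(U)$ is proper, and has the Sacks property. If $\Gamma$ is $\PP(U)$-generic over $V$, and an extension $V'\supseteq V[\Gamma]$ has the Sacks property over $V$, then no P-point in $V'$ extends $U$.
\end{prop}
\begin{proof}
Alice can build a fusion while playing $\mathsf{G}_1(U,U)$. In the $i$-th inning, she plays the intersection of the sets $X(q,\sigma)$, for $q\in\cP_i$ and $\sigma\in2^i$. After Bob picks $n_i$, she chooses the conditions $q_\sigma$, inside any prescribed dense open set. Some play is won by Bob, and Lemma~\ref{lem:fusion} applies to it. If the dense open sets enumerate those of a countable elementary submodel, and the conditions are chosen in that model, then $p_\infty$ is generic for it. If the $i$-th dense set decides the $i$-th value of a given function, then $p_\infty$ leaves at most $2^{i(i+1)/2}$ possibilities for this value. This proves the first assertion.

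Assume that $U'\supseteq U$ is a P-point in $V'$. There are $\varepsilon\in2^\N$, $Y\in U'$, and a function $g$ such that $\varepsilon\res j\sub\rho(n)$ whenever $n\in Y$ and $n\ge g(j)$. By the Sacks property, we may take $g\in V$, and there is in $V$ a sequence of sets $S(j)\sub2^j$ with $|S(j)|\le j+1$ and $\varepsilon\res j\in S(j)$.

In $V$, modify Alice's strategy as follows. Since $2^{i+2}>2i+3$, each word $\sigma\in2^i$ has an extension $\sigma'\in2^{2i+2}\sm S(2i+2)$. Alice plays the set of numbers $n\ge g(2i+2)$ that belong to all sets $X(q,\sigma')$, and chooses $q_\sigma$ to force $\sigma'\sub\dot\rho(n_i)$. This can be done below any condition. By density, there is a set $\{n_0,n_1,\dots\}\in U$ such that $n_i\ge g(2i+2)$ and $\varepsilon\res(2i+2)\not\sub\rho(n_i)$ for all $i$. This set is disjoint from $Y$; a contradiction.
\end{proof}

\subsection{Minimal idempotents}
For the remainder of this section, $W$ is an ample ultrafilter, and $U$ is not nearly coherent with an end of $W$. Let $K$ be the semigroup of Proposition~\ref{prp:K}, for $\PP(U)$. For a word $\sigma$, let $\Psi_\sigma(p,\dot B)$ be the following assertion:
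\begin{quote}
There are $A\in W$ and $X\in U$ such that, for each finite $a\sub A$ and each $n\in X$, the condition $p$ allows ``$a\sub\dot B$ and $\sigma\sub\dot\rho(n)$''.
\end{quote}

\begin{lem}\label{lem:psi}
The property $\Psi_\sigma$ is a largeness notion, and $K_{\Psi_\sigma}\sub K$.
\end{lem}
\begin{proof}
Assume that $p$ forces $\dot B_1\cup\dots\cup\dot B_k=\Fin$, and enumerate $\Fin=\{x_0,x_1,\dots\}$. In the game $\mathsf{G}_1(U,U)$, Alice starts with $p_0=p$, and plays $X(p_i,\sigma)$ in the $i$-th inning. She then takes $p_{i+1}\le p_i$ forcing that $\sigma\sub\dot\rho(n_i)$ and that $x_i\in\dot B_{j(x_i)}$, for some index $j(x_i)$. Take a play with $X:=\{n_0,n_1,\dots\}\in U$, and a set $A\in W$ on which $j(x)$ has a constant value $j$. These sets witness $\Psi_\sigma(p,\dot B_j)$. The inclusion holds since $\Psi_\sigma$ implies $\Phi$.
\end{proof}

For a fusion, we need a single idempotent that belongs to all sets $K_{\Psi_\sigma}$. Forcing $\sigma\sub\dot\rho(n)$ may change the colors of the blocks that pass over $n$. We will cancel this change in another part of each block, after $n$ or before $n$. The following lemma guarantees that one of the two options is available.

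\begin{lem}\label{lem:two}
Let $\dot s$ be a name for a member of $K_{\Psi_\sigma}$, and $\dot z,\dot z'$ be names for members of $K$. Let $R$ be a finite set of pairs $(q,\dot C)$ with $q\Vdash\dot C\in\dot s+\dot z$, and $R'$ be a finite set of pairs $(q,\dot C)$ with $q\Vdash\dot C\in\dot z'+\dot s$. There are $\cC\in\F$ and $X\in U$ such that, for each $L\in\cC$ and each $n\in X$, the assertion
\begin{equation}\label{eq:both}
q\text{ allows ``}\FU(L)\sub\dot C\text{ and }\sigma\sub\dot\rho(n)\text{''}
\end{equation}
holds for all pairs in $R$, or holds for all pairs in $R'$.
\end{lem}
\begin{proof}
Apply $\Psi_\sigma$ to the names $\set{x}{\dot C-x\in\dot z}$, for the pairs in $R$, and intersect the witnesses. We obtain $A_*\in W$ and $X_*\in U$ with the following property: For each cube $G$ in $A_*$, each $n\in X_*$, and each $(q,\dot C)\in R$, some extension of $q$ forces that $\sigma\sub\dot\rho(n)$ and $\bigcap_{x\in\FU(G)}(\dot C-x)\in\dot z$. Applying $\Phi$ to these extensions, we obtain a set $\cD(G,n)\in\F$ such that \eqref{eq:both} holds for all pairs in $R$ whenever $L=G+H$ and $H\in\cD(G,n)$.

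For $R'$, apply $\Phi$ first, and then $\Psi_\sigma$. We obtain $\cC_*\in\F$ and, for each $G\in\cC_*$, sets $A_G\in W$ and $X_G\in U$, such that \eqref{eq:both} holds for all pairs in $R'$ whenever $L=G+H$, $H$ is a cube in $A_G$, and $n\in X_G$.

We may assume that all members of $\cC_*$ are cubes in $A_*$. Take a subset $X\in U$ of $X_*$ such that $X\sm X_G$ is finite for each $G\in\cC_*$. Then
$$\cD_G:=\set{H}{H\text{ is a cube in }A_G}\cap\bigcap_{n\in X\sm X_G}\cD(G,n)\in\F.$$
By Lemma~\ref{lem:F}(2), the set $\cC$ of all sums $G+H$, for $G\in\cC_*$ and $H\in\cD_G$, is in $\F$. For such a sum and $n\in X$, the second alternative holds if $n\in X_G$, and the first holds otherwise.
\end{proof}

\begin{prop}\label{prp:minimal}
Let $\dot e$ be a name for a minimal idempotent of $K$. If $p$ forces $\dot B\in\dot e$, then $\Psi_\sigma(p,\dot B)$ holds for every word $\sigma$.
\end{prop}
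\begin{proof}
Fix $\sigma$. We first work in a generic extension, with $p\in\Gamma$. By Lemmas~\ref{lem:large} and~\ref{lem:psi}, there is an element $s\in K_{\Psi_\sigma}\sub K$. Take idempotents
$$u=s+z\in(s+K)\cap(K+e),\qquad v=z'+s\in(K+s)\cap(e+K),$$
with $z,z'\in K$. We have $u+e=u$. By minimality, $e\in K+u$, and thus $e+u=e$. Similarly, $e+v=v$ and $v+e=e$. It follows that, for $w=u$ and for $w=v$, the set $\{e,w\}$ is a semigroup in which \emph{every sum that begins and ends with $e$ equals $e$}.

Fix $w\in\{u,v\}$. For $t\in\{e,w\}$, let $D_t$ be the set of all $x\in\Fin$ such that
$$x\in B\iff B\in t,\qquad\text{and}\qquad B-x\in t'\iff B\in t+t'\quad\text{for each }t'\in\{e,w\}.$$
Then $D_t\in t$, and $D_e\sub B$. Moreover, if $x\in D_t$ and $t'\in\{e,w\}$, then $D_{t+t'}-x\in t'$. Indeed, for all $y$ in some member of $t'$, and each $t''\in\{e,w\}$, we have
\begin{align*}
x\cup y\in B&\iff B-x\in t'\iff B\in t+t',\\
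B-(x\cup y)\in t''&\iff B-x\in t'+t''\iff B\in t+t'+t''.
\end{align*}

Assume that cubes $G_0<\dots<G_{i-1}$ are labeled by $e$ and $w$. For $x\in\FU(\bigcup_{j<i}G_j)$, let $\ell(x)$ be the sum, in increasing order of indices, of the labels of the cubes used in $x$. Call the labeling \emph{faithful} if $x\in D_{\ell(x)}$ for all such $x$. In this case, for each $t\in\{e,w\}$,
\begin{equation}\label{eq:next}
C_t:=D_t\cap\bigcap_x\bigl(D_{\ell(x)+t}-x\bigr)\in t,
\end{equation}
and the labeling remains faithful if we append a cube in $C_t$ with the label $t$.

Return to the ground model, and fix names for these objects. We define a strategy for Alice in the mixed game. Before the $i$-th inning, she holds finitely many \emph{records} $(w,\lambda,q)$. Here, $w$ is one of the symbols $u$ and $v$, and $\lambda$ is a labeling of $G_0,\dots,G_{i-1}$ by the symbols $e$ and $w$. The condition $q\le p$ forces that this labeling is faithful, and that $\sigma\sub\dot\rho(n_j)$ for each index $j$ labeled $w$. The initial records are $(u,\emptyset,p)$ and $(v,\emptyset,p)$.

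Each record provides names $\dot C_e$ and $\dot C_w$, as in \eqref{eq:next}. Alice applies Lemma~\ref{lem:two}, where $R$ consists of the pairs $(q,\dot C_u)$ of the records with $w=u$, and $R'$ consists of the pairs $(q,\dot C_v)$ of the records with $w=v$. She obtains sets $\cC$ and $X$. Using $\Phi$, she shrinks $\cC$ so that $q$ allows $\FU(G)\sub\dot C_e$, for each record and each $G\in\cC$. She then plays $\cC$ and $X$.

After Bob picks $G_i$ and $n_i$, Alice sets $w_i:=u$ if the first alternative of Lemma~\ref{lem:two} holds, and $w_i:=v$ otherwise. She replaces each record $(w,\lambda,q)$ by a record $(w,\lambda^\frown e,q')$, where $q'\le q$ forces $\FU(G_i)\sub\dot C_e$. If $w=w_i$, she also adds a record $(w,\lambda^\frown w,q'')$, where $q''\le q$ forces that $\FU(G_i)\sub\dot C_w$ and $\sigma\sub\dot\rho(n_i)$.

Take a play and a set $Z$ as in Proposition~\ref{prp:game}. Shrinking $Z$ preserves item (2) there. Thus, we may assume that $w_i$ has a constant value $w$ for $i\in Z$. Let $\lambda$ label the indices in $Z$ by $w$, and all other indices by $e$. For each $i$, Alice has a record $(w,\lambda\res i,q_i)$, and $p=q_0\ge q_1\ge\cdots$.

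Let $X:=\set{n_i}{i\in Z}\in U$, and $A\in W$ be the set in Proposition~\ref{prp:game}(2). For $x\in A$, the sum $\ell(x)$ begins and ends with $e$. Thus, $q_i$ forces $x\in\dot D_e\sub\dot B$ for all large $i$. For $n\in X$, the condition $q_i$ forces $\sigma\sub\dot\rho(n)$ for all large $i$. The sets $A$ and $X$ therefore witness $\Psi_\sigma(p,\dot B)$.
\end{proof}

\begin{thm}\label{thm:step}
Let $W$ be ample, and $U$ be a selective ultrafilter that is not nearly coherent with an end of $W$. Then $\PP(U)$ preserves $W$.
\end{thm}
\begin{proof}
Let $\dot e$ be a name for a minimal idempotent of $K$, and assume that $p$ forces that $\dot B$ is an $\dot e$-closed member of $\dot e$. Alice builds a fusion below $p$ while playing the mixed game. She maintains that every condition in $\cP_i$ forces $a_i:=\FU(\bigcup_{j<i}G_j)\sub\dot B$.

By Proposition~\ref{prp:minimal}, we have $\Psi_\sigma(q,\dot B[a_i])$ for all $q\in\cP_i$ and $\sigma\in2^i$. Let $A\in W$ and $X\in U$ be the intersections of the finitely many witnesses. Alice plays the set of cubes in $A$, and the set $X$. After Bob's move, she chooses conditions $q_\sigma\le q$ forcing that $\FU(G_i)\sub\dot B[a_i]$ and $\sigma\sub\dot\rho(n_i)$.

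By Proposition~\ref{prp:game}, there is a play with $\{n_0,n_1,\dots\}\in U$ and $\FU(\bigcup_iG_i)\in W$. The condition $p_\infty$ of Lemma~\ref{lem:fusion} forces $\FU(\bigcup_iG_i)\sub\dot B$. By density, $W$ generates the ultrafilter $\dot e$.
\end{proof}

\section{The models}

\begin{thm}\label{thm:model}
Assume CH and $\diamondsuit(\set{\alpha<\omega_2}{\operatorname{cf}\alpha=\omega_1})$, and let $W$ be the ultrafilter of a tower. There is a proper extension with the Sacks property that preserves $W$, and in which every selective ultrafilter is nearly coherent with an end of $W$.
\end{thm}
\begin{proof}
Define a countable support iteration of length $\omega_2$, using the diamond sequence to guess initial parts of names for ultrafilters. At stage $\alpha$, if the guess is a name for a selective ultrafilter $U_\alpha$ of $V[\Gamma_\alpha]$ that is not nearly coherent with an end of $W$, force with $\PP(U_\alpha)$. Otherwise, use the trivial forcing notion.

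By Proposition~\ref{prp:kill} and (F1), all stages are proper and have the Sacks property. By induction, they preserve $W$: Use Lemma~\ref{lem:persist}(1) and Theorem~\ref{thm:step} at successor stages, and Theorem~\ref{thm:limit} at limit stages.

Assume that $U$ is a selective ultrafilter in the final model, not nearly coherent with an end of $W$. By (F3) and the diamond principle, there is a stage $\alpha$ where $U_\alpha=U\cap V[\Gamma_\alpha]$ is selective and is guessed. If $\pi(U_\alpha)=\pi(\min(W))$ in $V[\Gamma_\alpha]$ then, since $W$ is preserved, $\pi(U)=\pi(\min(W))$ in the final model. The same holds for the other end. Thus, we forced with $\PP(U_\alpha)$ at stage $\alpha$. The final model has the Sacks property over $V$, and therefore over $V[\Gamma_\alpha]$. By Proposition~\ref{prp:kill}, the ultrafilter $U$ is not a P-point; a contradiction.
\end{proof}

The hypotheses of Theorem~\ref{thm:model} hold in the constructible universe. We arrive at our main result.

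\begin{thm}\label{thm:main}
If ZFC is consistent, then it is consistent that there is a stable union ultrafilter generated by $\aleph_1$ sets, and there are no selective ultrafilters.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:model} to a thick tower, provided by Theorem~\ref{thm:tower}, and use Lemma~\ref{lem:persist}.
\end{proof}

By Theorem~\ref{thm:ends}, we have the following consequence.

\begin{cor}
It is consistent that there are strongly summable ultrafilters and union ultrafilters, but no ordered-union ultrafilters. In particular, Hindman's Theorem may be witnessed by an ultrafilter while neither Ramsey's Theorem nor the Milliken--Taylor Theorem is.\qed
\end{cor}

\begin{thm}\label{thm:two}
If ZFC is consistent, then it is consistent that there is a stable ordered-union ultrafilter, and there are exactly two selective ultrafilters up to isomorphism.
\end{thm}
\begin{proof}
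Apply Theorem~\ref{thm:model} to a thin tower. In the extension, $W$ is a stable ordered-union ultrafilter. By Theorem~\ref{thm:ends}, its ends are selective and nonisomorphic. Every selective ultrafilter is nearly coherent with one of them, and nearly coherent selective ultrafilters are isomorphic.
\end{proof}

Reznichenko and Sipacheva~\cite{ReS} proved that the existence of a countable nondiscrete extremally disconnected group implies the existence of a rapid ultrafilter. In their theorem, ``rapid'' cannot be replaced by ``selective''.

\begin{cor}
It is consistent that there is a countable nondiscrete extremally disconnected Hausdorff group, and there are no selective ultrafilters.
\end{cor}
\begin{proof}
We use Malykhin's construction~\cite{Mal}, with the ultrafilter $W$ of Theorem~\ref{thm:main}. The sets $\FU(t)\cup\{\emptyset\}$, for $\FU(t)\in W$, are subgroups of the group $(\Fin\cup\{\emptyset\},\triangle)$. They form a neighborhood base at zero for a nondiscrete Hausdorff group topology. Exactly one free ultrafilter converges to each point, namely, the corresponding translate of $W$. Thus, disjoint open sets have disjoint closures.
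\end{proof}

\section{Comments}

\subsection{The role of the ends}
The hypothesis on $U$ in Theorem~\ref{thm:step} is necessary. A selective ultrafilter that is nearly coherent with an end of $W$ is isomorphic to an image of $W$, and is therefore preserved whenever $W$ is. Thus, for an ample ultrafilter $W$, Proposition~\ref{prp:kill} and Theorem~\ref{thm:step} identify exactly which selective ultrafilters can be destroyed by forcing while $W$ is preserved.

\subsection{Q-points}
An ultrafilter is selective if and only if it is both a P-point and a Q-point. Our extensions are bounding, and thus satisfy $\mathfrak{d}=\aleph_1$, which implies that there are Q-points. A different method would be needed to eliminate those.

\begin{prob}
Does the existence of a union ultrafilter imply the existence of a Q-point?
\end{prob}

\end{document}
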